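\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{parameter}{Parameter Rule}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Single-Loop Interior Algorithm with the Optimal Accelerated Rate\\ under Smoothness Relative to Self-Concordant Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-loop interior algorithm is proposed and analyzed for minimizing a convex function that is $L$-smooth relative to a kernel. The kernel may be any self-concordant function, such as the logarithmic barrier of a polytope or of the semidefinite cone. It has been open whether the $O(1/k)$ rate of the Bregman gradient method can be accelerated for such kernels without further assumptions. The error of the proposed algorithm after $k$ gradient evaluations is shown to be $O(LR\max\{1,\sqrt R\}/k^2)$, where $R$ is the Bregman distance from the initial point to a solution. The bound does not depend on the dimension, and the algorithm does not need to know $R$. A matching lower bound is proved for all deterministic and randomized first-order methods. Thus, for large $R$ and small $\epsilon/L$, the worst-case complexity over self-concordant kernels is $\Theta(R^{3/4}\sqrt{L/\epsilon})$. Accelerated rates are also obtained for solutions on the boundary and under relative strong convexity.
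\end{abstract}

\section{Introduction}\label{sec.introduction}

Relative smoothness \cite{BDX11,BBT17,LFN18} is a standard way to apply first-order methods to convex functions whose gradients are not Lipschitz continuous. It requires the curvature of the objective $f$ to be at most $L$ times that of a known kernel $h$. In some of its best known applications, including Poisson inverse problems and D-optimal design, the kernel is a logarithmic barrier. The Bregman gradient method has error at most $LR/k$ after $k$ iterations, where $R$ is the Bregman distance from the initial point to a solution. If the solution lies on the boundary and $h$ is a barrier, then the rate is $O(\log k/k)$, which is tight for that method \cite{DMT26}.

The question of acceleration was raised in \cite{BBT17,LFN18}, and the unconditional answers so far are negative. Dragomir, Taylor, d'Aspremont, and Bolte \cite{DTAB22} ruled out acceleration for a kernel that is constructed together with the objective. Aguirre and Ostrovskii \cite{AO26} ruled it out for the Shannon entropy. They ask which kernels admit an $O(1/k^2)$ rate, and they single out the logarithmic barrier of the orthant as the most notable open case. The positive results of which we are aware need additional conditions. Examples are triangle scaling \cite{HRX21}, a strongly convex kernel with a Lipschitz Hessian \cite{HXBBM20}, an extra compatibility inequality \cite{CLWXY26}, a bounded distortion factor \cite{Sci26}, or, for the logarithmic barrier, compactness of a sublevel set \cite{YTT26}. Such conditions limit how much the geometry changes along the iterates. The Hessian of a barrier, however, can change by a factor that is exponential in $R$, and it is unbounded near a boundary solution.

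There are three obstacles to an unconditional guarantee. First, an accelerated method maintains two sequences, and its analysis needs the Hessians of $h$ along the two to be comparable. Second, the obvious remedy is to solve a series of local subproblems accurately, which calls for inner termination tests and tends to cost logarithmic factors. Third, if one instead shortens steps to keep the sequences close, then the shortened steps can be arbitrarily small.

\subsection{Contributions and Limitations}\label{sec.contributions}

We determine the worst-case rate over the class of all self-concordant kernels. Our results are as follows.
\begin{itemize}
\item For every self-concordant kernel, our algorithm has error $O(LR\min\{1/k,\max\{1,\sqrt R\}/k^2\})$ in every iteration $k$ (Theorem~\ref{th.upper}). Its only problem-dependent parameter is $L$.
\item For a $\nu$-self-concordant barrier, the same algorithm has error $O(L(\nu\log k)^{3/2}/k^2)$ plus a term proportional to the initial gap divided by $k^2$, even if all solutions lie on the boundary (Corollary~\ref{cor.barrier}). With restarts, it converges at an accelerated linear rate under relative strong convexity (Corollary~\ref{cor.strong}).
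\item For every $k$ and $R\ge256$, there is an explicit self-concordant barrier for which every method has error $\Omega(LR\min\{\sqrt R,k/\log(k+1)\}/k^2)$ (Corollary~\ref{cor.lower}). In particular, the factor $R^{3/2}$ cannot be replaced by the factor $R$ of the Euclidean theory.
\end{itemize}

Our starting point is the single-loop interior-point framework of Curtis, Jiang, and Wang \cite{CJW24}, which builds on \cite{CKRW23}. That framework dispenses with inner loops by scaling each step so that it remains in a neighborhood on which the curvature of the barrier is bounded in advance. Progress is then measured by a shifted barrier-augmented objective. We apply this device to the auxiliary sequence of the accelerated iteration of Auslender and Teboulle \cite{AT06} and Tseng \cite{Tse08}. Unlike in \cite{CJW24}, our neighborhood moves with the iterate and our scaling factors have no lower bound. We show instead that every shortened step decreases the barrier-augmented objective by a definite amount, and we let such steps increase the damping. In our setting this objective is a Bregman form of the mechanical energy that is familiar from momentum methods; see, e.g., \cite{SBC16}.

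The lower bound uses shifted maxima and their smoothing \cite{NY83,GN15}, randomly hidden directions \cite{WS16}, and, as in \cite{AO26}, a large supply of irrelevant coordinates. What is new there is the kernel and a smoothing whose width grows with the norm of the query.

Our results have some limitations. We count gradient evaluations and assume that Bregman subproblems, and a scalar equation involving them, are solved exactly. The lower bound concerns the class, so a particular kernel may allow a better dependence on $R$. The two bounds match up to absolute constants when $R\le k^2/\log^2(k+1)$, but can differ by a factor $\log(k+1)$ otherwise. We have not optimized constants, and we report no experiments.

\subsection{Notation}\label{sec.notation}

We write $\|\cdot\|$ for the Euclidean norm and $[N]:=\{1,\dots,N\}$. For a differentiable function $g$, we define $D_g(x,y):=g(x)-g(y)-\ip{\nabla g(y)}{x-y}$, and we abbreviate $D:=D_h$. The local norm at $x$ is $\|d\|_x:=\ip{\nabla^2h(x)d}{d}^{1/2}$. Given $R\ge0$, we let $\bar R:=\max\{1,R\}$.

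\subsection{Outline}\label{sec.outline}

The problem class is stated in \S\ref{sec.problem} and the algorithm in \S\ref{sec.algorithm}. Upper bounds are proved in \S\ref{sec.analysis} and lower bounds in \S\ref{sec.lower}. We close in \S\ref{sec.conclusion} with some remaining questions.

\section{Problem Formulation and Preliminaries}\label{sec.problem}

Let $\Omega\subseteq\R^n$ be nonempty, open, and convex. We consider the problem
\begin{equation}\label{prob}
\min_{x\in\Omega}\ \Phi(x):=f(x)+\Psi(x),
\end{equation}
where $f$ is accessed through an oracle and $\Psi$ is known. For example, $\Psi$ may be the indicator function of a closed convex set. The following assumption is in force throughout \S\ref{sec.algorithm} and \S\ref{sec.analysis}.

\begin{assumption}\label{ass.main}
The kernel $h:\Omega\to\R$ is self-concordant. That is, it is three times continuously differentiable, has a positive definite Hessian, tends to $+\infty$ at the boundary of $\Omega$, and satisfies $|\nabla^3h(x)[d,d,d]|\le2\|d\|_x^3$ for all $(x,d)$. The function $f:\Omega\to\R$ is convex and differentiable, and $Lh-f$ is convex for some $L>0$. The function $\Psi:\R^n\to\R\cup\{+\infty\}$ is closed and convex, $\Omega\cap\dom\Psi\ne\emptyset$, and $\Phi_{\inf}:=\inf_\Omega\Phi>-\infty$.
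\end{assumption}

Under this assumption, $0\le D_f\le LD$. We use two standard properties of self-concordant functions \cite[\S5.1]{Nes18}. First, if $y\in\Omega$ and $r:=\|z-y\|_y<1$, then $z\in\Omega$ and
\begin{equation}\label{eq.hessian}
(1-r)^2\nabla^2h(y)\preceq\nabla^2h(z)\preceq(1-r)^{-2}\nabla^2h(y).
\end{equation}
Second, for all $y$ and $z$ in $\Omega$,
\begin{equation}\label{eq.growth}
D(y,z)\ge\|y-z\|_z-\log(1+\|y-z\|_z).
\end{equation}
In particular, the sublevel sets of $D(\cdot,z)$ are compact subsets of $\Omega$. The kernel is a \emph{$\nu$-self-concordant barrier}, where $\nu\ge1$, if in addition $\ip{\nabla h(x)}{d}^2\le\nu\|d\|_x^2$ for all $(x,d)$. This inequality says that $\exp(-h/\nu)$ is concave.

Poisson inverse problems \cite{BBT17} and D-optimal design \cite{LFN18} satisfy Assumption~\ref{ass.main} with $h(x)=-\sum_i\log x_i$. A nonseparable example is maximum-likelihood quantum state tomography. There, $h(X)=-\log\det X$, the function $\Psi$ enforces $\tr X=1$, and $f(X)=-\sum_jp_j\log\tr(M_jX)$ for nonzero $M_j\succeq0$ and a probability vector $p$. One can take $L=1$, since $|\tr(M_jH)|\le\tr(M_jX)\|X^{-1/2}HX^{-1/2}\|_F$ for symmetric $H$.

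\section{Algorithm}\label{sec.algorithm}

The algorithm maintains an iterate $y_k$, an auxiliary point $z_k$, and an integer counter $j_k\ge8$. The counter determines all of the step parameters.

\begin{parameter}\label{par}
For all $k\ge0$, the algorithm uses
\[
\alpha_k:=\frac8{j_k},\qquad A_k:=\frac1{4L\alpha_k^2}=\frac{j_k^2}{256L},\qquad a_k:=\alpha_kA_k=\frac{j_k}{32L}.
\]
\end{parameter}

Here $\alpha_k$ is a damping factor, $a_k$ is a nominal step size, and $1/A_k$ plays the role of a barrier parameter. With $\theta:=1/60$, we define the neighborhood of $y\in\Omega$ as
\[
\Ncal(y):=\{z\in\Omega:D(y,z)\le\theta\}.
\]
In iteration $k$, the gradient is evaluated at a point $x_k$ between $y_k$ and $z_k$. The candidates for the next auxiliary point are, for $\gamma\in(0,1]$ and when the minimizer exists,
\begin{equation}\label{eq.step}
z_k(\gamma):=\arg\min_{z\in\Omega}\ \gamma a_k\big(\ip{\nabla f(x_k)}{z}+\Psi(z)\big)+D(z,z_k).
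\end{equation}
If the nominal step remains in $\Ncal(y_k)$, then it is taken and the damping is reduced. Otherwise, the step is cut at the boundary of $\Ncal(y_k)$ and the damping is increased. When $j_k=8$, the iteration is a plain Bregman gradient step from $z_k$, which is never cut. The search for $\gamma_k$ in Algorithm~\ref{alg} requires no further evaluation of $f$ or $\nabla f$.

\begin{algorithm}[ht]
\caption{Single-Loop Accelerated Interior Method}\label{alg}
\begin{algorithmic}[1]
\Require $x_0\in\Omega$ and $L>0$
\State Set $y_0\gets x_0$, $z_0\gets x_0$, and $j_0\gets8$
\For{$k=0,1,2,\dots$}
\State Set $x_k\gets(1-\alpha_k)y_k+\alpha_kz_k$ and compute $\nabla f(x_k)$
\If{$j_k=8$, or $z_k(1)$ exists and lies in $\Ncal(y_k)$}
\State Set $\gamma_k\gets1$ and $j_{k+1}\gets j_k+1$ \Comment{\emph{full} iteration}
\Else
\State Find $\gamma_k\in(0,1)$ with $D(y_k,z_k(\gamma_k))=\theta$ and set $j_{k+1}\gets j_k-1$ \Comment{\emph{cut} iteration}
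\EndIf
\State Set $z_{k+1}\gets z_k(\gamma_k)$ and $y_{k+1}\gets(1-\alpha_k)y_k+\alpha_kz_{k+1}$
\EndFor
\end{algorithmic}
\end{algorithm}

Our first lemma shows that, within the neighborhood, the Bregman distance scales like a squared norm.

\begin{lemma}\label{lem.curvature}
If $z$ and $z'$ lie in $\Ncal(y)$ and $\alpha\in[0,1]$, then $\|z-y\|_y\le\frac14$ and
\[
D\big(y+\alpha(z'-y),\,y+\alpha(z-y)\big)\le4\alpha^2D(z',z).
\]
\end{lemma}
\begin{proof}
Since $\frac15-\log\frac65>\theta$, inequality \eqref{eq.growth} gives $\|y-z\|_z\le\frac15$. Then \eqref{eq.hessian} gives $\|z-y\|_y\le\frac14$, and the same holds for $z'$. On the ball $\{w:\|w-y\|_y\le\frac14\}$, the Hessian of $h$ lies between $\frac9{16}\nabla^2h(y)$ and $\frac{16}9\nabla^2h(y)$. Hence the left-hand side is at most $\frac89\alpha^2\|z'-z\|_y^2$, whereas $D(z',z)\ge\frac9{32}\|z'-z\|_y^2$. The conclusion follows since $256/81<4$.
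\end{proof}

Next, we verify that each iteration can be performed.

\begin{lemma}\label{lem.defined}
Algorithm~\ref{alg} is well defined. For all $k\ge1$, the points $y_k$ and $z_k$ lie in $\Omega\cap\dom\Psi$ and
\begin{equation}\label{eq.invariant}
D(y_k,z_k)\le(1-\alpha_{k-1})D(y_{k-1},z_k)<\theta.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $k$. If $j_k=8$, then $x_k=z_k$ and $a_k=1/(4L)$. Since $D_f\le LD$, the objective in \eqref{eq.step} with $\gamma=1$ is at least $a_k\Phi(z)+\frac34D(z,z_k)$ plus a constant. Its sublevel sets are therefore compact, so $z_k(1)$ exists.

Now suppose that $j_k>8$. Let $\hat z(\gamma)$ minimize the objective in \eqref{eq.step} over the compact set $\{z:\|z-y_k\|_{y_k}\le\frac12\}\subset\Omega$, which contains $z_k\in\dom\Psi$. The minimizer is unique, so it is continuous in $\gamma>0$. Comparing its objective value with that of $z_k$ shows that $\hat z(\gamma)\to z_k$ as $\gamma\to0$. Whenever $\hat z(\gamma)\in\Ncal(y_k)$, Lemma~\ref{lem.curvature} shows that the added constraint is inactive, so $\hat z(\gamma)=z_k(\gamma)$. Thus, if the iteration is not full, then $D(y_k,\hat z(1))>\theta>D(y_k,z_k)$, and $\gamma_k$ exists by the intermediate value theorem.

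The first inequality in \eqref{eq.invariant} follows from convexity of $D$ in its first argument. The second holds because either $\alpha_{k-1}=1$ or $z_k\in\Ncal(y_{k-1})$.
\end{proof}

\section{Analysis}\label{sec.analysis}

Let $\sigma\ge0$ be such that $\Psi-\sigma h$ is convex on $\Omega$. The choice $\sigma=0$ is always valid, and it is the only one needed before Corollary~\ref{cor.strong}. We begin with the usual one-step inequality for accelerated methods, which Lemma~\ref{lem.curvature} makes available in our setting.

\begin{lemma}\label{lem.basic}
For all $k\ge0$ and $u\in\Omega\cap\dom\Psi$,
\begin{equation}\label{eq.basic}
\gamma_kA_k\big(\Phi(y_{k+1})-(1-\alpha_k)\Phi(y_k)-\alpha_k\Phi(u)\big)+(1+\gamma_ka_k\sigma)D(u,z_{k+1})\le D(u,z_k),
\end{equation}
where $(1-\alpha_0)\Phi(y_0)$ is read as zero.
\end{lemma}
\begin{proof}
Let $Q:=\ip{\nabla f(x_k)}{z_{k+1}-u}+\Psi(z_{k+1})-\Psi(u)$. The objective in \eqref{eq.step} minus $(1+\gamma_ka_k\sigma)h$ is convex. Hence, optimality of $z_{k+1}$ gives
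\[
\gamma_ka_kQ\le D(u,z_k)-D(z_{k+1},z_k)-(1+\gamma_ka_k\sigma)D(u,z_{k+1}).
\]
By $D_f\le LD$ and convexity of $\Psi$ and $f$,
\begin{align*}
\Phi(y_{k+1})&\le f(x_k)+\ip{\nabla f(x_k)}{y_{k+1}-x_k}+LD(y_{k+1},x_k)+(1-\alpha_k)\Psi(y_k)+\alpha_k\Psi(z_{k+1})\\
&\le(1-\alpha_k)\Phi(y_k)+\alpha_k\Phi(u)+\alpha_kQ+LD(y_{k+1},x_k).
\end{align*}
We also have $D(y_{k+1},x_k)\le4\alpha_k^2D(z_{k+1},z_k)$. This is trivial if $\alpha_k=1$, and otherwise it follows from Lemmas~\ref{lem.curvature} and~\ref{lem.defined}. Multiplying the last display by $\gamma_kA_k$ and using $4L\alpha_k^2A_k=1$ and $\gamma_k\le1$ yields \eqref{eq.basic}.
\end{proof}

\subsection{Convex Setting}\label{sec.convex}

We apply \eqref{eq.basic} twice, once with $u=y_k$ and once with a fixed comparison point. For $k\ge1$, let
\[
e_k:=\Phi(y_k)-\Phi_{\inf},\qquad K_k:=D(y_k,z_k),\qquad \hat K_k:=D(y_k,z_{k+1}),\qquad E_k:=e_k+K_k/A_k.
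\]
The quantity $E_k\ge e_k\ge0$ is our shifted barrier-augmented objective value. The next lemma shows that it never increases and that it pays for each cut, no matter how small $\gamma_k$ is.

\begin{lemma}\label{lem.energy}
For all $k\ge1$, one has $E_{k+1}\le E_k$,
\begin{equation}\label{eq.energy}
A_k(e_{k+1}-e_k)+\hat K_k-K_k\le0,\qquad\text{and}\qquad E_{k+1}\le e_{k+1}+\hat K_k/A_k.
\end{equation}
If iteration $k$ is cut, then $e_{k+1}<e_k$ and $E_{k+1}\le E_k-25L/j_k^3$.
\end{lemma}
\begin{proof}
Taking $u=y_k$ in \eqref{eq.basic} gives $\gamma_kA_k(e_{k+1}-e_k)\le K_k-\hat K_k$. In a full iteration, this is the first inequality in \eqref{eq.energy}. In a cut iteration, $\hat K_k=\theta>K_k$, so $e_{k+1}<e_k$ and the inequality remains true when $\gamma_k$ is replaced by $1$.

Write $j:=j_k$. By \eqref{eq.invariant} and $A_k/A_{k+1}\le j^2/(j-1)^2$,
\[
\frac{K_{k+1}}{A_{k+1}}\le\frac{j(j-8)}{(j-1)^2}\,\frac{\hat K_k}{A_k}\le\Big(1-\frac6j\Big)\frac{\hat K_k}{A_k}.
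\]
This gives the second inequality in \eqref{eq.energy}. Together with the first, it gives $E_{k+1}\le E_k-6\hat K_k/(jA_k)$. In a cut iteration, $6\hat K_k/(jA_k)=25.6L/j^3$.
\end{proof}

Now fix $u\in\Omega\cap\dom\Psi$ and $R\ge D(u,x_0)$, and let $\eta:=\Phi(u)-\Phi_{\inf}$. Let $\Fcal_k$ be the set of full iterations with index less than $k$, and define
\[
W_k:=\sum_{i\in\Fcal_k}a_i\qquad\text{and}\qquad m_k:=\sum_{i\in\Fcal_k}j_i=32LW_k.
\]
Our next lemma shows that $W_k$ determines the accuracy.

\begin{lemma}\label{lem.potential}
If $k\ge1$ and $E_k\ge4\eta$, then
\begin{equation}\label{eq.sum}
\sum_{i\in\Fcal_k}a_i\big(\tfrac14E_{i+1}+\sigma D(u,z_{i+1})\big)\le\tfrac94R.
\end{equation}
In particular, $E_k\le9R/W_k=288LR/m_k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.energy}, $E_i\ge4\eta$ for all $i\in[k]$. Define
\[
D_i:=D(u,z_i),\qquad b_i:=(2-\alpha_i)A_i=\frac{j_i(j_i-4)}{128L},\qquad P_i:=b_ie_i+K_i+D_i\ge0.
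\]
Consider $1\le i<k$. Inequality \eqref{eq.basic} can be written as
\[
\gamma_i(1-\alpha_i)A_i(e_{i+1}-e_i)+\gamma_ia_i(e_{i+1}-\eta+\sigma D_{i+1})+D_{i+1}-D_i\le0.
\]
The first factor $\gamma_i$ can be replaced by $1$, since $e_{i+1}<e_i$ whenever $\gamma_i<1$. Adding the first inequality in \eqref{eq.energy} and using $K_{i+1}\le(1-\alpha_i)\hat K_i$, we obtain
\begin{align*}
P_{i+1}-P_i&\le(b_{i+1}-b_i)e_{i+1}-\alpha_i\hat K_i-\gamma_ia_i(e_{i+1}-\eta+\sigma D_{i+1})\\
&\le(b_{i+1}-b_i)e_{i+1}-\gamma_ia_i(E_{i+1}-\eta+\sigma D_{i+1}).
\end{align*}
The last step uses $\alpha_i\ge\gamma_ia_i/A_i$ and the second inequality in \eqref{eq.energy}. In a cut iteration, $b_{i+1}<b_i$, so $P_{i+1}\le P_i$. In a full iteration, $b_{i+1}-b_i=(2j_i-3)/(128L)\le a_i/2$, so
\[
P_{i+1}\le P_i-a_i\big(\tfrac12E_{i+1}-\eta+\sigma D_{i+1}\big)\le P_i-a_i\big(\tfrac14E_{i+1}+\sigma D_{i+1}\big).
\]

It remains to treat iteration $0$. Here $K_1=0$, $E_1=e_1\ge4\eta$, and $b_1=\frac{45}{32}a_0$. Inequality \eqref{eq.basic} gives $\frac34a_0e_1+(1+a_0\sigma)D_1\le R$, and therefore
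\[
P_1+a_0\big(\tfrac14E_1+\sigma D_1\big)=\tfrac{53}{32}a_0e_1+(1+a_0\sigma)D_1\le\tfrac{53}{24}R\le\tfrac94R.
\]
Summing over the iterations proves \eqref{eq.sum}. The final claim follows since $\{E_i\}$ is nonincreasing.
\end{proof}

We must still show that $m_k$ grows quickly. A full iteration with a large counter adds much to $m_k$, and a cut iteration with a small counter removes much from $E_k$. Since the counter moves by one in each iteration, every other iteration can be matched with one of these two kinds.

\begin{lemma}\label{lem.count}
If $k\ge1$ and $E_k\ge4\eta$, then $k\le m_k/4$ and $k\le35\bar R^{1/4}\sqrt{m_k}$.
\end{lemma}
\begin{proof}
The counter starts at its smallest value. Hence, each cut iteration from $j+1$ to $j$ is preceded by its own full iteration from $j$ to $j+1$. In particular, $k\le2|\Fcal_k|\le m_k/4$.

For $m>0$, consider the set of consecutive indices $I(m):=\{0\le i<k:m/2<m_{i+1}\le m\}$. Suppose that it is nonempty, so that $m\ge8$. Given $J>0$, call iteration $i$ \emph{low} if $\max\{j_i,j_{i+1}\}\le J$, and \emph{high} otherwise.

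A high full iteration has $j_i\ge\frac89J$. Thus, among all iterations with $m_{i+1}\le m$, at most $9m/(8J)$ are high and full. By the matching above, at most as many are high and cut.

Let $I'$ be $I(m)$ without its first element. For $i\in I'$ one has $m_i>m/2$, so $E_i\le576LR/m$ by Lemma~\ref{lem.potential}. Each low cut iteration reduces $E_i$ by at least $25L/J^3$, so $I'$ contains at most $24RJ^3/m$ of them. The moves of the counter from $j$ to $j+1$ alternate with those from $j+1$ to $j$. Hence, in $I'$, the low full iterations outnumber the low cut iterations by at most $J$. Altogether,
\[
|I(m)|\le1+\frac{9m}{4J}+\frac{48RJ^3}{m}+J.
\]
With $J=\sqrt m/(3\bar R^{1/4})$, the right-hand side is at most $\big(8^{-1/2}+\frac{27}4+\frac{16}9+\frac13\big)\bar R^{1/4}\sqrt m\le10\bar R^{1/4}\sqrt m$. The sets $I(2^{-l}m_k)$ for $l=0,1,\dots$ partition $\{0,\dots,k-1\}$, and $10/(1-2^{-1/2})<35$.
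\end{proof}

We can now state our main upper bound.

\begin{theorem}\label{th.upper}
Suppose that Assumption~\ref{ass.main} holds. Then, for all $u\in\Omega\cap\dom\Psi$, $R\ge D(u,x_0)$, and $k\ge1$, the iterates of Algorithm~\ref{alg} satisfy
\[
\Phi(y_k)-\Phi_{\inf}\le\max\left\{4\big(\Phi(u)-\Phi_{\inf}\big),\ \min\left\{\frac{72LR}{k},\ \frac{CLR\max\{1,\sqrt R\}}{k^2}\right\}\right\},
\]
where $C=4\cdot10^5$. In particular, if $u$ solves \eqref{prob} and $R\ge1$, then $\Phi(y_k)-\Phi_{\inf}\le CLR^{3/2}/k^2$.
\end{theorem}
\begin{proof}
Recall that $\Phi(y_k)-\Phi_{\inf}\le E_k$. If $E_k<4\eta$, then there is nothing to prove. Otherwise, Lemma~\ref{lem.count} gives $m_k\ge\max\{4k,\,k^2/(1225\sqrt{\bar R})\}$, and Lemma~\ref{lem.potential} gives $E_k\le288LR/m_k$.
\end{proof}

The counter value that balances the two kinds of iterations is of order $k/\sqrt R$. The momentum is therefore renewed about $\sqrt R$ times while the error is halved. This echoes the $\sqrt\nu$ iteration count of short-step interior-point methods \cite{NN94}.

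\subsection{Barrier and Relatively Strongly Convex Settings}\label{sec.extensions}

If the infimum in \eqref{prob} is not attained in $\Omega$, then one can move the comparison point slightly toward $x_0$. This device is used for unaccelerated methods in \cite{LFN18,DMT26}.

\begin{corollary}\label{cor.barrier}
Suppose that Assumption~\ref{ass.main} holds, that $h$ is a $\nu$-self-concordant barrier, and that $x_0$ minimizes $h$ over $\Omega\cap\dom\Psi$. Then, for all $k\ge2$,
\[
\Phi(y_k)-\Phi_{\inf}\le k^{-2}\max\big\{4(\Phi(x_0)-\Phi_{\inf}),\ CL(2\nu\log k)^{3/2}\big\}.
\]
\end{corollary}
\begin{proof}
For $x\in\Omega\cap\dom\Psi$, let $u:=(1-k^{-2})x+k^{-2}x_0$. Since $\exp(-h/\nu)$ is concave and positive, $h(u)-h(x_0)\le2\nu\log k$. Also, $\ip{\nabla h(x_0)}{u-x_0}\ge0$, so $D(u,x_0)\le2\nu\log k$. Apply Theorem~\ref{th.upper}, bound $\Phi(u)$ by convexity, and let $\Phi(x)\to\Phi_{\inf}$.
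\end{proof}

Now suppose that $f-\sigma h$ is convex for a known $\sigma\in(0,L]$. We apply Algorithm~\ref{alg} to the splitting $\Phi=(f-\sigma h)+(\Psi+\sigma h)$. A run is stopped at the first $k$ with $W_k\ge9/(2\sigma)$, and the next run starts at the point $\bar x$ defined by
\[
\nabla h(\bar x)=W_k^{-1}\sum_{i\in\Fcal_k}a_i\nabla h(z_{i+1}).
\]
This point exists because $h$ is of Legendre type, so that $\nabla h(\Omega)$ is convex \cite[Theorem~26.5]{Roc70}.

\begin{corollary}\label{cor.strong}
In this setting, let $u\in\Omega$ solve \eqref{prob} and let $R\ge D(u,x_0)$. The restarted algorithm finds a point with error at most $\epsilon$ in $O\big(\sqrt{L/\sigma}\,(R^{1/4}+\log(2+\sigma R/\epsilon))\big)$ iterations.
\end{corollary}
\begin{proof}
Here $\eta=0$, so Lemmas~\ref{lem.potential} and~\ref{lem.count} apply to every $k$. Before a run stops, $m_k<144L/\sigma$. Thus, the first run has at most $1+420\bar R^{1/4}\sqrt{L/\sigma}$ iterations, and it ends with error at most $9R/W_k\le2\sigma R$. With $h^*$ the conjugate of $h$, the quantity $D(u,z)=h(u)+h^*(\nabla h(z))-\ip{\nabla h(z)}{u}$ is convex as a function of $\nabla h(z)$. Hence, \eqref{eq.sum} gives $D(u,\bar x)\le9R/(4\sigma W_k)\le R/2$. The same argument applies to the later runs with $R/2,R/4,\dots$ in place of $R$, and summing their lengths gives the result.
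\end{proof}

\section{Optimality of the Rate}\label{sec.lower}

In this section, $\Psi=0$. A \emph{method} is any deterministic or randomized procedure that knows $(h,x_0,L,R)$, queries points of $\Omega$ to receive values and gradients of $f$, and outputs a point of $\Omega$.

Fix integers $S\ge1$ and $B\ge\log(11S)$, so that $B\ge3$. The objective will hide $S$ blocks of variables, each containing $B$ relevant coordinates. A method must find these coordinates one at a time. The solution has norm of order $S$ in each hidden block. Since the kernel grows only linearly in the norm of a block over this range, the Bregman distance to the solution is of order $S^2$.

\subsection{The Kernel}\label{sec.kernel}

Let $N:=SB$ and $q:=512N^5$. A point $x\in\R^n$ consists of $S$ groups of $q$ blocks. Each block is a vector in $\R^{Bq}$ whose coordinates are split into $B$ segments of length $q$. We write $x^{[b]}$ for block $b$. Define
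\[
\rho(w):=\sqrt{1+\|w\|^2},\qquad\varphi(r):=2(r-1)-\log r+\frac{r\log r}B,\qquad h_0(x):=\sum_b\varphi\big(\rho(x^{[b]})\big).
\]
Observe that $\varphi(r)\ge r-1$ for $r\ge1$. With $\beta:=64S^2$, the kernel is
\[
h(x):=-4\beta\log\big(1-h_0(x)/\beta\big)\qquad\text{on}\qquad\Omega:=\{x:h_0(x)<\beta\}.
\]
The set $\Omega$ is bounded, $h$ is minimized at $x_0:=0$, and $D(\cdot,x_0)=h$. The logarithmic transformation of $h_0$ is standard \cite[\S5.1]{Nes18}, but we verify the constants that we need.

\begin{lemma}\label{lem.kernel}
The function $h$ is a $\nu$-self-concordant barrier with $\nu=256S^2$, and $\nabla^2h\succeq4\nabla^2h_0$. Moreover,
\begin{equation}\label{eq.block}
\nabla^2(\varphi\circ\rho)\succeq\nabla^2\rho\qquad\text{and}\qquad\nabla^2(\varphi\circ\rho)\succeq(B\rho)^{-1}I.
\end{equation}
\end{lemma}
\begin{proof}
Dots denote derivatives along a line with direction $d$. We twice use the inequality $|2\xi^3+3\xi\zeta^2|\le2(\xi^2+\zeta^2)^{3/2}$, which follows by squaring both sides.

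One has $\rho\ddot\rho+\dot\rho^2=\|d\|^2$, $\ddot\rho\ge0$, and $\dddot\rho=-3\dot\rho\ddot\rho/\rho$. For $r\ge1$, one has $\varphi'\ge1$ and $\varphi''=r^{-2}+(Br)^{-1}$. Therefore, $r^2\varphi''\ge1$, $0\le r\varphi''\le2\varphi'$, and $|\varphi'''|\le2\varphi''/r$. The function $g:=\varphi\circ\rho$ satisfies
\[
\ddot g=\varphi'\ddot\rho+\varphi''\dot\rho^2\ge\ddot\rho+\dot\rho^2/(B\rho),
\]
which gives \eqref{eq.block}. Let $\xi:=|\dot\rho|\sqrt{\varphi''}$ and $\zeta^2:=\varphi'\ddot\rho$. Then $|\dot\rho|/\rho\le\xi$, so
\[
|\dddot g|=\big|\varphi'''\dot\rho^3+3(\varphi''-\varphi'/\rho)\dot\rho\ddot\rho\big|\le2\xi^3+3\xi\zeta^2\le2\ddot g^{3/2}.
\]
Thus, $g$ is self-concordant, and so is the sum $h_0$.

Next, let $\psi:=\beta-h_0\in(0,\beta]$ and $G:=-\log\psi$, and redefine $\xi:=\dot h_0/\psi$ and $\zeta:=(\ddot h_0/\psi)^{1/2}$. Then $\dot G=\xi$ and $\ddot G=\xi^2+\zeta^2$, and
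\[
|\dddot G|=\big|2\xi^3+3\xi\zeta^2+\dddot h_0/\psi\big|\le2\ddot G^{3/2}+2\sqrt\beta\,\zeta^3\le4\sqrt\beta\,\ddot G^{3/2}.
\]
Since $h$ equals $4\beta G$ plus a constant, $|\dddot h|\le2\ddot h^{3/2}$, $\dot h^2\le4\beta\ddot h$, and $\ddot h\ge4\beta\zeta^2\ge4\ddot h_0$.
\end{proof}

\subsection{The Objective}\label{sec.objective}

For each $s\in[S]$, choose a block $b_s$ in group $s$. For each $(s,i)\in[S]\times[B]$, choose a coordinate $l_{s,i}$ in segment $i$. We give the pair $(s,i)$ the \emph{rank} $(s-1)B+i\in[N]$. For $\pi$ in the unit simplex $\Delta\subset\R^B$, let
\[
c_i:=3-\frac{2i}B\qquad\text{and}\qquad c(\pi):=\sum_{i\in[B]}c_i\pi_i-\frac{\|\pi\|^2}{2B}\in[\tfrac12,3].
\]
With $\lambda:=L/(20B^2)$, define
\begin{align*}
V_s(w)&:=\max_{\pi\in\Delta}\Big\{c(\pi)\rho(w)-4\sqrt B\sum_{i\in[B]}\pi_iw_{l_{s,i}}\Big\},\\
\Theta_s(w,\tau)&:=\max_{p\in[0,1]}\big\{p(\tau+V_s(w))-\tfrac12p^2\rho(w)\big\},\\
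F(x,t)&:=-\tfrac14t+\sum_{s\in[S]}\Theta_s(x^{[b_s]},t-5s),\qquad\text{and}\qquad f(x):=\lambda\min_{t\le10S}F(x,t).
\end{align*}
The function $\Theta_s$ is nonnegative. Its derivative in $\tau$ is the maximizing $p$, which is the projection of $(\tau+V_s(w))/\rho(w)$ onto $[0,1]$. One may think of $t$ as the progress that $x$ has made.

If $(s,i)$ has rank $k$, then we let $f_k$ be the truncation of $f$ in which the terms $\Theta_{s'}$ with $s'>s$ are omitted and the vector $\pi$ in $V_s$ is supported on $[i]$. Thus, $f_k$ involves only the choices made for pairs of rank at most $k$.

\begin{lemma}\label{lem.objective}
The function $f$ is convex and differentiable, and $Lh-f$ is convex on $\Omega$. If $t$ attains the minimum in the definition of $f(x)$, then $\nabla f(x)=\lambda\nabla_xF(x,t)$. The analogous statements hold for each $f_k$. Moreover, $f$ has a minimizer $u\in\Omega$ with $f(u)=-\frac52\lambda S$ and $D(u,x_0)\le\nu$.
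\end{lemma}
\begin{proof}
The function $\Theta_s$ is a maximum over $(p,\pi)$ of functions that are affine in $(w,\tau)$ apart from the term $p(c(\pi)-p/2)\rho(w)$. The coefficient of $\rho$ is nonnegative, so $F$ is jointly convex and $f$ is convex.

Fix $s$ and two points $w$ and $w'$, and use primes for values at $w'$. One has $V_s=\rho\,M(v)$, where $v_i:=-4\sqrt Bw_{l_{s,i}}/\rho$ and $M(v):=\max_{\pi\in\Delta}\{\ip{\pi}{v}+c(\pi)\}$. Since $c$ is $B^{-1}$-strongly concave, the gradient of $M$, which is the maximizing $\pi$, is $B$-Lipschitz. Therefore, with $\pi$ the maximizer at $w$,
\[
V_s'\le c(\pi)\rho'-4\sqrt B\sum_i\pi_iw'_{l_{s,i}}+8B^2\rho'\Big\|\frac{w'}{\rho'}-\frac w\rho\Big\|^2.
\]
The vectors $(1,w)/\rho$ and $(1,w')/\rho'$ have unit norm, so
\[
\rho'\Big\|\frac{w'}{\rho'}-\frac w\rho\Big\|^2\le2\Big(\rho'-\frac{1+\ip{w}{w'}}\rho\Big)=2D_\rho(w',w).
\]
It follows that $D_{V_s}\le(3+16B^2)D_\rho\le17B^2D_\rho$. Also, $\|\nabla V_s\|\le3+4\sqrt B$.

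Next, fix $\tau$ and let $p$ be the maximizer in $\Theta_s(w,\tau)$. Its optimality implies $(\tau+V_s-p\rho)(p'-p)\le0$ for all $p'\in[0,1]$. Expanding the quadratic that defines $\Theta_s(w',\tau)$ about $p$ gives
\[
\Theta_s(w',\tau)\le p(\tau+V_s')-\tfrac12p^2\rho'+\frac{\big(V_s'-V_s-p(\rho'-\rho)\big)^2}{2\rho'}.
\]
The numerator is at most $(4+4\sqrt B)^2\|w'-w\|^2\le49B\|w'-w\|^2$. Consequently,
\[
\Theta_s(w',\tau)-\Theta_s(w,\tau)-\ip{p\nabla V_s-\tfrac12p^2\nabla\rho}{w'-w}\le17B^2D_\rho(w',w)+\frac{49B\|w'-w\|^2}{2\rho'}.
\]
Let $t$ attain the minimum at $x\in\Omega$. We have $f(x+\varepsilon d)\le\lambda F(x+\varepsilon d,t)$. By the last display and \eqref{eq.block}, as $\varepsilon\to0$,
\[
f(x+\varepsilon d)\le f(x)+\varepsilon\ip{\lambda\nabla_xF(x,t)}{d}+\tfrac12\varepsilon^2\cdot66\lambda B^2\ip{\nabla^2h_0(x)d}{d}+o(\varepsilon^2).
\]
Since $f$ is convex, it is differentiable with the stated gradient. Since $66\lambda B^2\nabla^2h_0\preceq L\nabla^2h$, the continuous function $Lh-f$ has a nonnegative lower second symmetric derivative along every line in $\Omega$. Such a function is convex by Schwarz's criterion \cite[Ch.~I, \S10]{Zyg02}. The proof for $f_k$ is the same.

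Finally, let $u$ have the entry $10S/\sqrt B$ in coordinate $l_{s,i}$ of block $b_s$ for all $(s,i)$, and zeros elsewhere. Each hidden block has norm $10S$, so $V_s(u^{[b_s]})\le3(1+10S)-40S=3-10S$. All of the terms $\Theta_s$ then vanish at $t=10S$. Hence, $f(u)=-\frac52\lambda S$, which is the smallest possible value. Moreover,
\[
h_0(u)\le S\big(20S+11S\log(11S)/B\big)\le31S^2<\beta/2,
\]
so $u\in\Omega$ and $h(u)\le4\beta\log2\le\nu$.
\end{proof}

Let $(s,i)$ have rank $k$. We call $x$ \emph{$k$-blind} if both of the following hold:
\begin{itemize}
\item[(a)] $|x^{[b_{s'}]}_{l_{s',i'}}|\le\rho(x^{[b_{s'}]})/(8B^{3/2})$ for every pair $(s',i')$ of rank at least $k$;
\item[(b)] $\|x^{[b_{s'}]}\|\le1$ for every $s'>s$.
\end{itemize}
A query at such a point reveals nothing beyond rank $k$.

\begin{lemma}\label{lem.chain}
If $x\in\Omega$ is $k$-blind, then $f(x)=f_k(x)\ge-\frac54\lambda S$ and $\nabla f(x)=\nabla f_k(x)$.
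\end{lemma}
\begin{proof}
Let $w:=x^{[b_s]}$, and let $v$ and $\pi$ be as in the previous proof. By (a), $|v_{i'}|\le1/(2B)$ for all $i'\ge i$. Suppose that $\pi_{i'}>0$ for some $i'>i$. Then the optimality conditions over $\Delta$ give
\[
\pi_i\ge\pi_{i'}+B(v_i+c_i-v_{i'}-c_{i'})\ge\pi_{i'}+1>1,
\]
which is impossible. Thus, $V_s$ and its truncation have the same value and gradient at $w$.

Taking $\pi$ to be the $i$th unit vector shows that $V_s(w)\ge(1-1/B)\rho(w)\ge\rho(w)/2$. Hence, the derivative of $\Theta_s(w,\tau)$ in $\tau$ is at least $\frac12$ for $\tau\ge0$. The other terms $\Theta_{s'}$ are nondecreasing in $\tau$, so every minimizing $t$ satisfies $t\le5s$, both for $f$ and for $f_k$. In particular, $f(x)\ge-\frac54\lambda s\ge-\frac54\lambda S$.

For $s'>s$, conditions (a) and (b) give $V_{s'}(x^{[b_{s'}]})\le3\sqrt2<5$. Therefore, when $t\le5s$, the maximizer in $\Theta_{s'}$ is $p=0$, and this term has zero value and zero gradient. The conclusion now follows from Lemma~\ref{lem.objective}.
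\end{proof}

\subsection{The Lower Bound}\label{sec.bound}

It remains to choose the hidden data so that every query is blind.

\begin{theorem}\label{th.lower}
Let $h$ be the barrier in \S\ref{sec.kernel}, with $\nu=256S^2$ and $x_0=0$. For every $L>0$ and every method that makes fewer than $SB$ queries, there is a function $f$ satisfying Assumption~\ref{ass.main} with $\Psi=0$ that has the following properties. It has a minimizer $u$ with $D(u,x_0)\le\nu$, and, with probability at least $\frac34$, the output $\hat x$ of the method satisfies
\[
f(\hat x)-f(u)\ge\frac{LS}{16B^2}.
\]
\end{theorem}
\begin{proof}
Choose all $b_s$ and $l_{s,i}$ independently and uniformly. Treat the output as a final query, so that there are at most $N$ queries. Consider the simulated run in which the $k$th query is answered using $f_k$. In this run, the $k$th query depends only on the randomness of the method and on the choices made for pairs of rank less than $k$.

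Any block $w$ has fewer than $64B^3$ coordinates that exceed $\rho(w)/(8B^{3/2})$ in absolute value. Any point of $\Omega$ has fewer than $3\beta=192S^2$ blocks of norm greater than one, since each contributes at least $\sqrt2-1$ to $h_0$. By independence and a union bound, the $k$th query fails to be $k$-blind with probability at most $(64NB^3+192S^3)/q$. The probability that this happens for some $k\le N$ is at most $128N^5/q=\frac14$.

If it never happens, then Lemma~\ref{lem.chain} and induction show that the simulated run coincides with the run on $f$. In that case, $f(\hat x)-f(u)\ge\frac54\lambda S=LS/(16B^2)$. Averaging over the hidden data yields a fixed $f$ with the stated property.
\end{proof}

Choosing $S$ and $B$ gives the counterpart of Theorem~\ref{th.upper}.

\begin{corollary}\label{cor.lower}
There is an absolute constant $c>0$ with the following property. For all $k\ge1$ and $R\ge256$, there is an $R$-self-concordant barrier $h$ with minimizer $x_0$ such that every method making $k$ queries has error at least
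\[
\frac{cLR}{k^2}\min\Big\{\sqrt R,\ \frac k{\log(k+1)}\Big\},
\]
with probability at least $\frac34$, on some $f$ that satisfies Assumption~\ref{ass.main} and has a minimizer $u$ with $D(u,x_0)\le R$. Consequently, for $R\ge256$ and $\epsilon/L$ below an absolute constant, the worst-case number of queries needed to reach error $\epsilon$, over all self-concordant kernels, is $\Theta(R^{3/4}\sqrt{L/\epsilon})$.
\end{corollary}
\begin{proof}
Let
\[
S:=\max\Big\{1,\Big\lfloor\min\Big\{\frac{\sqrt R}{16},\frac{k+1}{\log(11(k+1))}\Big\}\Big\rfloor\Big\}\qquad\text{and}\qquad B:=\max\Big\{3,\Big\lceil\frac{k+1}S\Big\rceil\Big\}.
\]
Then $B\ge\log(11S)$ and $k<SB\le4k$. Multiply both $h$ and $f$ in Theorem~\ref{th.lower} by $R/(256S^2)\ge1$. This preserves self-concordance and the constant $L$, and it turns $\nu$ into $R$. The error becomes at least
\[
\frac{R}{256S^2}\cdot\frac{LS}{16B^2}=\frac{LRS}{2^{12}(SB)^2}\ge\frac{LRS}{2^{16}k^2},
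\]
which proves the first claim. If $k\ge R^{3/4}$, then $k/\log(k+1)$ is at least an absolute constant times $\sqrt R$. Hence, the second claim follows from the first and Theorem~\ref{th.upper}.
\end{proof}

Since the hard kernel is a barrier with parameter $R$, the factor $\nu^{3/2}$ in Corollary~\ref{cor.barrier} cannot be improved either. The term $R^{1/4}\sqrt{L/\sigma}$ in Corollary~\ref{cor.strong} is also needed in general. To see this, add $\sigma h$ to the function in Theorem~\ref{th.lower}, where $\sigma:=L/(2^{13}SB^2)$. The new minimizer has a value of $h$ no larger than $h(u)\le\nu$. With probability at least $\frac34$, the error remains at least $LS/(16B^2)-\sigma\nu=\sigma\nu$ for fewer than $SB$ queries, and $SB$ is an absolute constant times $\nu^{1/4}\sqrt{L/\sigma}$.

\section{Conclusion}\label{sec.conclusion}

We have shown that every self-concordant kernel admits acceleration under relative smoothness, and that the worst-case cost of the varying geometry is a factor $\sqrt R$ in the error relative to the Euclidean rate. The optimal rate is attained in a single loop, by keeping the auxiliary point in a fixed Bregman neighborhood of the iterate and increasing the damping whenever that restriction is active.

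Several questions remain. Our bounds can differ by a logarithmic factor when $R>k^2/\log^2(k+1)$, and we do not know whether the logarithm in Corollary~\ref{cor.barrier} is needed. The hard instances have polynomial but large dimension, so better rates may hold in moderate dimension. It would also be useful to allow inexact subproblem solutions and, in the spirit of \cite{CJW24}, stochastic gradients. The difficulty with the latter is that the scaling factor $\gamma_k$ would then be correlated with the gradient noise.

\end{document}
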